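\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mB}{{\cal B}}
\newcommand{\mF}{{\cal F}}
\newcommand{\mM}{{\cal M}}
\newcommand{\mS}{{\cal S}}
\newcommand{\mW}{{\cal W}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\wh}{\widehat}

\title{\bf Recovering a memory kernel in a thermostat problem for the heat equation: a short proof and a sharp regularity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the recovery of the temperature $u$ and of the memory kernel $h$ of a heat conductor whose boundary is regulated by a thermostat with hysteresis. Cavaterra and Guidetti obtained a global existence and uniqueness theorem for this problem. We give a short proof, based on the classical elliptic estimate with a parameter and on one contraction for two scalar functions. The regularity asserted in their theorem requires a further condition on the data, which their proof uses but their statement omits. We show that this condition is necessary and sufficient.
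\end{abstract}

\section{Introduction}

Let a conductor with thermal memory fill a bounded domain $\Omega \subset \R^n$ with boundary $\Gamma$. For a fixed $T>0$ we put $Q_T := (0,T)\times\Omega$, $\Sigma_T := (0,T)\times\Gamma$ and
$$
(h*z)(t) := \int_0^t h(t-s)z(s)\,ds .
$$
Diffusion and boundary flux are described by the operators
$$
A = \sum_{i,j=1}^n D_{x_i}(a_{ij}(x)D_{x_j}), \qquad B = \sum_{i=1}^n b_i(x)D_{x_i} + b_0(x).
$$
Two measurements of the temperature are available:
$$
\mM(u) := \int_\Omega \omega_1 u\,dx + \int_\Gamma \omega_2 u\,dS, \qquad \Phi(u) := \int_\Omega \omega u\,dx .
$$
The first one drives a thermostat, through a memory operator $\mW$ (for instance a play or a Preisach operator, see \cite{Vi}). The thermostat responds to a signal $r$ by producing the external temperature
\begin{equation}\label{eqF}
\mF(r) := \phi\, u_A + u_B, \qquad \mbox{where} \quad \epsilon\phi' + \phi = r + u_C, \quad \phi(0) = \phi_0 .
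\end{equation}
The functions $u_A, u_B, u_C$ and the numbers $\epsilon>0$, $\phi_0$ are given. The second measurement serves to determine the kernel. Thus we are concerned with

\begin{problem}\label{P1}
Given $f$, $q$, $u_0$ and $g$, determine $u$ and $h$ satisfying
\begin{equation}\label{eqP}
\left\{\begin{array}{ll}
D_t u = Au + h*Au + f & \mbox{in } Q_T, \\[1mm]
Bu + h*Bu + q = \mF(\mW(\mM(u))) - u & \mbox{on } \Sigma_T, \\[1mm]
u(0,\cdot) = u_0 & \mbox{in } \Omega, \\[1mm]
\Phi(u) = g & \mbox{in } [0,T].
\end{array}\right.
\end{equation}
\end{problem}

This problem was posed by Cavaterra and Guidetti in \cite{CaGu1}; an account of their work is given in \cite{Gu}. Their main theorem (\cite{CaGu1}, Theorem 2.2) asserts that, under the assumptions (C1)-(C3) and (H1)-(H9) listed below, there is a unique solution with
\begin{equation}\label{eqReg}
u \in H^2(0,T;L^2(\Omega)) \cap H^1(0,T;H^2(\Omega)), \qquad h \in L^2(0,T).
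\end{equation}
The obstacle is that $\mW$ is Lipschitz continuous only in the uniform norm, which is too weak for a contraction in the class (\ref{eqReg}). They overcome it by means of parabolic solutions defined by transposition and of convolutions in dual anisotropic spaces. A local weak solution is continued step by step with the method of \cite{CoGu}, and a further fixed point argument gives its regularity. We know of no other proof. The later papers \cite{CaGu2} and \cite{SeSeVa} also allow memory in the boundary condition, but there the unknown is, respectively, a source factor and the order of the singularity of the kernel.

Our purpose is to prove this theorem in a simpler way. We must point out at once that, \emph{as stated, the theorem is false}: Remark \ref{reEx} exhibits admissible data for which no solution satisfies (\ref{eqReg}). The last step of the proof in \cite{CaGu1} uses one more condition, called (H10) below. We prove existence and uniqueness under the original assumptions alone, in a larger class, and we show that (\ref{eqReg}) holds if and only if (H10) does. Hence we obtain the conclusion of \cite{CaGu1} for all the data for which it is true. Statements and numbers quoted from \cite{CaGu1} refer to its arXiv version; we have not compared it with the journal version.

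Several ingredients are borrowed. Differentiating the additional condition, in order to get an equation of the second kind for $h$, goes back to Lorenzi and Sinestrari \cite{LoSi}. The form of this equation is taken from \cite{CaGu1}, as is the idea of solving first in a weak norm and then using the bounded variation of the output of $\mW$. Exponential weights were used to solve memory identification problems globally in time by Bukhgeim \cite{Bu} and by von Wolfersdorf and Janno \cite{WoJa}; see also \cite{JaWo} for the use of the Laplace transform in such problems. Passing from elliptic estimates with a parameter to parabolic ones is the method of Agranovich and Vishik \cite{AgVi}.

The simplification comes from iterating only on the scalar functions $h$ and $r$ in $L^2(0,T)$, and leaving both convolutions in the linear operator. After a Laplace transformation they become a small scalar perturbation of an elliptic problem. One estimate for that problem then yields the contraction on the whole of $[0,T]$, as well as the regularity.

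We now fix the notation. All functions are complex valued, and $BV$ stands for bounded variation. As in \cite{LiMa2},
$$
H^{\alpha,\beta}(Q_T) := H^\alpha(0,T;L^2(\Omega)) \cap L^2(0,T;H^\beta(\Omega)),
$$
and $H^{\alpha,\beta}(\Sigma_T)$ is defined in the same way. If $X$ is a Hilbert space, $\sigma>0$ and $z:\R^+\to X$, we write
$$
\|z\|_{\sigma,X} := \|e^{-\sigma t}z\|_{L^2(\R^+;X)}, \qquad \wh z(\lambda) := \int_0^\infty e^{-\lambda t}z(t)\,dt ,
$$
and we omit $X$ when it is clear. Functions defined on $(0,T)$ are extended by zero. For $z\in L^2(0,T;X)$ and $h\in L^2(0,T)$ we have $\|z\|_\sigma\to0$ as $\sigma\to\infty$, and the inequalities of Cauchy-Schwarz and Young give
\begin{equation}\label{eqY}
\|\wh z(\lambda)\|_X \le T^{1/2}\|z\|_\sigma \quad (\re\lambda\ge\sigma), \qquad \|h*z\|_\sigma \le T^{1/2}\|h\|_\sigma\|z\|_\sigma .
\end{equation}
The letter $C$ denotes constants which may depend on $T$ and on the data of Problem \ref{P1}, but never on $\sigma$ or $\lambda$. The following standard facts will be used, $\Omega$ and the coefficients of $B$ being smooth.

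\medskip

(F1) If $z\in H^{1,2}(Q_T)$, then $z\in C([0,T];H^1(\Omega))$, and $z_{|\Sigma_T}$ and $Bz$ belong to $H^{1/4,1/2}(\Sigma_T)$. Every element of $H^1(\Omega)$ is the initial value of such a $z$ (\cite{LiMa1}, Chap. 1, Sec. 3; \cite{LiMa2}, Chap. 4, Theorem 2.1).

\medskip

(F2) One has $2\pi\|z\|_s^2 = \int_\R\|\wh z(s+i\tau)\|_X^2\,d\tau$. An $X$-valued function which is holomorphic for $\re\lambda>\sigma$, and has bounded $L^2$ norms on the lines $\re\lambda=s>\sigma$, is the transform of a function $z$ with $\|z\|_\sigma=\sup_{s>\sigma}\|z\|_s<\infty$ (the theorems of Plancherel and Paley-Wiener, \cite{ArBaHiNe}, Sec. 1.8).

\medskip

(F3) Let $\|z\|_s<\infty$. If $|\lambda|^\alpha\wh z(\lambda)$ is square integrable on $\re\lambda=s$, then $z_{|(0,T)}\in H^\alpha(0,T;X)$. Conversely, if $z\in H^{1/4}(0,T;X)$, then $|\lambda|^{1/4}\wh z(\lambda)$ is square integrable on that line, because extension by zero preserves $H^{1/4}$ (\cite{LiMa1}, Chap. 1, Theorem 11.4). Functions in $C^1([0,T])$ are multipliers of $H^{1/4}(0,T;X)$.

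\medskip

The paper is arranged as follows. Section \ref{se2} contains the assumptions, the main result and a reformulation of Problem \ref{P1}. The linear problem is treated in Section \ref{se3}, and the contraction in Section \ref{se4}. In Section \ref{se5} we settle the regularity and complete the proof.

\section{Main result and an equivalent problem}\label{se2}

The assumptions are those of \cite{CaGu1}, with the same labels. For the memory operator they read:

\medskip

{\it
(C1) for each $\tau\in[0,T]$, $\mW_\tau$ maps $C([0,\tau])\cap BV([0,\tau])$ into itself;

\smallskip
(C2) $\mW_{\tau'}(m_{|[0,\tau']}) = \mW_\tau(m)_{|[0,\tau']}$ whenever $\tau'\le\tau$;

\smallskip
(C3) $\|\mW_\tau(m_1)-\mW_\tau(m_2)\|_{C([0,\tau])}\le L\|m_1-m_2\|_{C([0,\tau])}$, with $L$ independent of $\tau$, $m_1$, $m_2$.
}

\medskip

\noindent We write $\mW$ for $\mW_T$. For the other data they read:

\medskip

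{\it
(H1) $\Omega$ is bounded and lies on one side of $\Gamma$, which is of class $C^\infty$;

\smallskip
(H2) $a_{ij}\in C^\infty(\overline\Omega)$, $b_i\in C^\infty(\Gamma)$, and $\sum_{i=1}^n b_i\nu_i$ never vanishes, $\nu$ being the normal to $\Gamma$; for every $\theta\in[-\pi/2,\pi/2]$, the operator $e^{i\theta}D_t^2+A$ is properly elliptic in $\R\times\overline\Omega$ and $B$ covers it on $\R\times\Gamma$;

\smallskip
(H3) $f\in H^1(0,T;L^2(\Omega))$;

\smallskip
(H4) $u_0\in H^2(\Omega)$ and $v_0:=Au_0+f(0,\cdot)\in H^1(\Omega)$;

\smallskip
(H5) $q\in H^{5/4}(0,T;L^2(\Gamma))\cap H^1(0,T;H^{1/2}(\Gamma))$;

\smallskip
(H6) $\omega\in H^2_0(\Omega)$ and $g\in H^2(0,T)$;

\smallskip
(H7) $\Phi(Au_0)\neq0$;

\smallskip
(H8) $\omega_1\in L^2(\Omega)$, $\omega_2\in L^2(\Gamma)$, $u_C\in C([0,T])\cap BV([0,T])$, and $u_A$, $u_B$ belong to the space in (H5);

\smallskip
(H9) $\Phi(u_0)=g(0)$, $\Phi(v_0)=g'(0)$, and $Bu_0+q(0,\cdot)=\phi_0u_A(0,\cdot)+u_B(0,\cdot)-u_0$ on $\Gamma$.
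}

\medskip

By a \emph{solution} of Problem \ref{P1} we mean a pair $(u,h)\in H^{1,2}(Q_T)\times L^2(0,T)$ which satisfies (\ref{eqP}) and is such that $\mM(u)\in BV([0,T])$. The last requirement is needed for $\mW(\mM(u))$ to be defined; the continuity of $\mM(u)$ follows from (F1). It is automatically fulfilled in the class (\ref{eqReg}), where $\mM(u)\in H^1(0,T)$. We put
$$
\chi:=\Phi(Au_0)^{-1}, \qquad h^*:=\chi\,[\,g''-\Phi(D_tf)\,]\in L^2(0,T).
$$

\begin{theorem}\label{thMain}
Let (C1)-(C3) and (H1)-(H9) be satisfied. Then:

(I) Problem \ref{P1} has exactly one solution $(u,h)$. Moreover, $D_tu\in H^{3/4,3/2}(Q_T)$ and $h-h^*\in H^{1/4}(0,T)$.

(II) This solution satisfies (\ref{eqReg}) if and only if

\smallskip
(H10) \quad $Bu_0=0$ on $\Gamma$, \ or \ $h^*\in H^{1/4}(0,T)$.
\end{theorem}

\begin{remark}\label{reEx}
{\rm The regularity step of \cite{CaGu1} (Theorem 7.5 there) assumes that $-D_tq-h^*Bu_0\in H^{1/4,1/2}(\Sigma_T)$. In view of (H4) and (H5), this is exactly (H10). It does not follow from (H1)-(H9), and the next example shows directly that it cannot be dropped.

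Let $\Omega$ be the unit ball of $\R^3$, $A=\Delta$, $B=\partial_\nu$ (outer normal derivative), and let $\omega\in C_0^\infty(\Omega)$ have integral $1$. Take
$$
u_0=|x|^2, \qquad q=-3, \qquad g(t)=\Phi(u_0)+6t+t^{5/3},
$$
and let $f$, $\omega_1$, $\omega_2$, $u_A$, $u_B$, $u_C$, $\mW$ vanish. Then (C1)-(C3) and (H1)-(H9) hold. If a solution satisfied (\ref{eqReg}), then $v:=D_tu$ would belong to $H^{1,2}(Q_T)$, and differentiation of (\ref{eqP}) would give
$$
2h=-v-\partial_\nu v-h*\partial_\nu v \quad\mbox{on }\Sigma_T, \qquad g''=6h+\Phi(\Delta v)+h*\Phi(\Delta v).
$$
By (F1) and the embedding $H^{1/4}(0,T;X)\subset L^4(0,T;X)$, the first identity implies $h\in L^4(0,T)$. As $\Phi(\Delta v)=\int_\Omega v\Delta\omega\,dx$ is bounded, the second one implies $g''\in L^4(0,T)$. But $g''=\frac{10}{9}t^{-1/3}\notin L^4(0,T)$.}
\end{remark}

To reformulate the problem, we introduce the bounded linear functional on $L^2(\Omega)$
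$$
\ell(z):=\chi\int_\Omega z\sum_{i,j=1}^n D_{x_j}(a_{ij}D_{x_i}\omega)\,dx .
$$
Since $\omega\in H^2_0(\Omega)$, we have $\ell(z)=\chi\Phi(Az)$ for $z\in H^2(\Omega)$. In particular, $\ell(u_0)=1$. Using (F1) and (H4), we fix $\zeta\in H^{1,2}(Q_T)$ with $\zeta(0,\cdot)=v_0$, and we set
$$
U:=u_0+1*\zeta, \qquad Y:=L^2(\Omega)\times H^{1/2}(\Gamma).
$$
For $h,r\in L^2(0,T)$ we define $G(h,r):=(F,K)$, where
\begin{equation}\label{eqG}
\begin{array}{l}
F:=D_tf-D_t\zeta+A\zeta+hAu_0+h*A\zeta, \\[1mm]
K:=D_t\mF(r)-D_tq-\zeta-B\zeta-hBu_0-h*B\zeta .
\end{array}
\end{equation}
The function $\phi$ in (\ref{eqF}) belongs to $H^1(0,T)$, so that $\mF(r)\in H^1(0,T;H^{1/2}(\Gamma))$ and $G(h,r)\in L^2(0,T;Y)$.

\begin{problem}\label{P2}
Determine $w\in H^{1,2}(Q_T)$ and $h,r\in L^2(0,T)$ such that
\begin{equation}\label{eqLin}
\left\{\begin{array}{ll}
D_tw-Aw-h*Aw=1*F & \mbox{in } Q_T, \\[1mm]
Bw+h*Bw+w=1*K & \mbox{on } \Sigma_T, \\[1mm]
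w(0,\cdot)=0 & \mbox{in } \Omega,
\end{array}\right.
\end{equation}
with $(F,K)=G(h,r)$, and such that $u:=U+w$ and $v:=D_tu$ satisfy $\mM(u)\in BV([0,T])$ and
\begin{equation}\label{eqFix}
h=h^*-\ell(v)-h*\ell(v), \qquad r=\mW(\mM(u)).
\end{equation}
\end{problem}

\begin{proposition}\label{prEq}
Under the assumptions of Theorem \ref{thMain}, $(u,h)$ solves Problem \ref{P1} if and only if $(u-U,\,h,\,\mW(\mM(u)))$ solves Problem \ref{P2}.
\end{proposition}

\begin{proof}
Let $r=\mW(\mM(u))$. The first three equations in (\ref{eqP}) say that $w=u-U$ solves (\ref{eqLin}) with right-hand sides
$$
f-D_tU+AU+h*AU \qquad\mbox{and}\qquad \mF(r)-q-U-BU-h*BU .
$$
These functions vanish at $t=0$, by (H4) and (H9), and their time derivatives are $F$ and $K$. So they are equal to $1*F$ and $1*K$.

Suppose now that these three equations hold. Applying $\chi\Phi$ to the first one, we find
$$
\chi\,\Phi(u)'=\ell(u)+h*\ell(u)+\chi\Phi(f), \qquad\mbox{where}\quad \ell(u)=1+1*\ell(v).
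$$
Hence $\Phi(u)\in H^2(0,T)$. By (H9), $\Phi(u)-g$ and its first derivative vanish at $t=0$, and
$$
\chi\,(\Phi(u)-g)''=\ell(v)+h+h*\ell(v)-h^* .
$$
Therefore $\Phi(u)=g$ is equivalent to the first equation in (\ref{eqFix}).
\end{proof}

\section{A linear parabolic system with memory}\label{se3}

Throughout this section (H1)-(H2) are in force, and we study (\ref{eqLin}) for arbitrary $G=(F,K)\in L^2(0,T;Y)$. For $\re\lambda\ge1$ we equip $H^2(\Omega)$ and $Y$ with the norms
$$
|z|_\lambda:=\|z\|_{H^2(\Omega)}+|\lambda|\,\|z\|_{L^2(\Omega)},
$$
$$
[(a,b)]_\lambda:=\|a\|_{L^2(\Omega)}+\|b\|_{H^{1/2}(\Gamma)}+|\lambda|^{1/4}\|b\|_{L^2(\Gamma)} .
$$
With $\lambda=e^{i\theta}\tau^2$, (H2) says that $(\lambda-A,B)$ is elliptic with a parameter in the half-plane $\re\lambda\ge0$. So the following classical theorem applies (\cite{AgVi}, Secs. 4 and 5; see also \cite{LiMa2}, Chap. 4, Secs. 4 and 5). It is the only solvability result that we quote, and it is also the starting point of the parabolic theory used in \cite{CaGu1}.

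\begin{theorem}\label{thAV}
There is $\sigma_0\ge1$ such that, for $\re\lambda\ge\sigma_0$, the map $z\mapsto(\lambda z-Az,Bz)$ is an isomorphism of $H^2(\Omega)$ onto $Y$, and
$$
|z|_\lambda\le C\,[(\lambda z-Az,Bz)]_\lambda .
$$
\end{theorem}

We put $Nz:=(-Az,Bz)$. The interpolation inequality between $L^2(\Omega)$ and $H^2(\Omega)$ gives
\begin{equation}\label{eqInt}
\|z\|_{H^\beta(\Omega)}\le C|\lambda|^{\beta/2-1}|z|_\lambda, \qquad 0\le\beta\le2 .
\end{equation}
The trace inequalities $\|z\|_{H^{1/2}(\Gamma)}\le C\|z\|_{H^1(\Omega)}$ and $\|z\|^2_{L^2(\Gamma)}\le C\|z\|_{L^2(\Omega)}\|z\|_{H^1(\Omega)}$ give
$$
[(0,z_{|\Gamma})]_\lambda\le C\left(\|z\|_{H^1(\Omega)}+|\lambda|^{1/2}\|z\|_{L^2(\Omega)}\right).
$$
Applying this to $z$ and to its first derivatives, and using (\ref{eqInt}), we obtain
\begin{equation}\label{eqTr}
[(0,z_{|\Gamma})]_\lambda\le C|\lambda|^{-1/2}|z|_\lambda, \qquad [Nz]_\lambda\le C|z|_\lambda .
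\end{equation}

\begin{corollary}\label{coP}
There are $\sigma_1\ge1$ and $\rho>0$ such that, if $\re\lambda\ge\sigma_1$ and $|\eta|\le T^{1/2}\rho$, the operator
$$
P(\lambda,\eta)z:=(\lambda z-Az,Bz)+\eta Nz+(0,z_{|\Gamma})
$$
is an isomorphism of $H^2(\Omega)$ onto $Y$, and
\begin{equation}\label{eqKey}
|P(\lambda,\eta)^{-1}y|_\lambda\le C\,[y]_\lambda\le C|\lambda|^{1/4}\|y\|_Y, \qquad y\in Y .
\end{equation}
\end{corollary}

\begin{proof}
With respect to $|\cdot|_\lambda$ and $[\cdot]_\lambda$, the last two terms of $P(\lambda,\eta)$ have norm at most $C(|\eta|+|\lambda|^{-1/2})$, by (\ref{eqTr}). For $\rho$ small and $\sigma_1$ large, it suffices to apply Theorem \ref{thAV} and the Neumann series.
\end{proof}

The numbers $\sigma_1$ and $\rho$ are fixed from now on. We also need two properties of $H^{1/4}$.

\begin{lemma}\label{leQ}
Let $X$ be a Hilbert space.

(I) If $h\in L^2(0,T)$ and $z\in H^{1/4}(0,T;X)$, then $h*z\in H^{1/4}(0,T;X)$.

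(II) $BV([0,T];X)\subset H^{1/4}(0,T;X)$.
\end{lemma}

\begin{proof}
Both follow from (F3) with $s=1$. In (I), $\wh h$ is bounded on the line $\re\lambda=1$. In (II), an integration by parts shows that $\wh z(\lambda)=O(|\lambda|^{-1})$ on that line.
\end{proof}

\begin{proposition}\label{prLin}
Let $\sigma\ge\sigma_1$, $h\in L^2(0,T)$ with $\|h\|_\sigma\le\rho$, and $G=(F,K)\in L^2(0,T;Y)$. Then:

(I) System (\ref{eqLin}) has exactly one solution $w=\mS(h,G)$ in $H^{1,2}(Q_T)$. It satisfies $D_tw\in H^{3/4,3/2}(Q_T)$ and
$$
\|D_tw\|_{\sigma,H^1(\Omega)}\le C\sigma^{-1/4}\|G\|_\sigma .
$$

(II) If $(h_1,G_1)$ and $(h_2,G_2)$ are two such pairs and $w_j=\mS(h_j,G_j)$, then
$$
\|D_tw_1-D_tw_2\|_{\sigma,H^1(\Omega)}\le C\sigma^{-1/4}\left(\|G_1-G_2\|_\sigma+\|G_2\|_\sigma\|h_1-h_2\|_\sigma\right).
$$

(III) $D_tw\in H^{1,2}(Q_T)$ if and only if $K\in H^{1/4}(0,T;L^2(\Gamma))$.

\noindent The constants do not depend on the kernels or on the right-hand sides.
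\end{proposition}

\begin{proof}
(I) By (\ref{eqY}), $|\wh h(\lambda)|\le T^{1/2}\rho$ for $\re\lambda\ge\sigma$. So
$$
Z(\lambda):=P(\lambda,\wh h(\lambda))^{-1}\wh G(\lambda)
$$
is well defined and holomorphic for $\re\lambda>\sigma$, with values in $H^2(\Omega)$. From (\ref{eqKey}) and (\ref{eqInt}) we get
$$
\|Z\|_{H^1(\Omega)}\le C\sigma^{-1/4}\|\wh G\|_Y,
$$
$$
|\lambda|^{3/4}\|Z\|_{L^2(\Omega)}+\|Z\|_{H^{3/2}(\Omega)}+\|\lambda^{-1}Z\|_{H^2(\Omega)}\le C\|\wh G\|_Y .
$$
By the first bound and (F2), $Z=\wh z$ with $\|z\|_{\sigma,H^1(\Omega)}\le C\sigma^{-1/4}\|G\|_\sigma$. Put $w:=1*z$, so that $\wh w=\lambda^{-1}Z$. By the second bound, (F2) and (F3), we have $z\in H^{3/4,3/2}(Q_T)$ and $\|w\|_{\sigma,H^2(\Omega)}<\infty$. The identity $P(\lambda,\wh h)\wh w=\lambda^{-1}\wh G$ is the Laplace transform of (\ref{eqLin}) on $\R^+$. Hence the restriction of $w$ to $Q_T$ is a solution.

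For uniqueness, let $w\in H^{1,2}(Q_T)$ solve (\ref{eqLin}) with $G=0$. Extend it by $w(t):=w(2T-t)$ for $T<t\le2T$ and by zero for $t>2T$. As $w(0)=0$, the extension belongs to $H^1(\R^+;L^2(\Omega))\cap L^2(\R^+;H^2(\Omega))$. The pair $R$ of the left-hand sides of the first two equations in (\ref{eqLin}) belongs to $L^2(\R^+;Y)$ and vanishes on $(0,T)$. Since $P(\lambda,\wh h)\wh w=\wh R$, (\ref{eqKey}) gives $\|\wh w\|_{L^2(\Omega)}\le C\|\wh R\|_Y$ for $\re\lambda>\sigma$. Thus, for every $s>\sigma$,
$$
\|w\|_{s,L^2(\Omega)}\le C\|R\|_s\le Ce^{-sT}\|R\|_{L^2(\R^+;Y)} .
$$
Multiplying by $e^{sT}$ and letting $s\to\infty$, we conclude that $w=0$ on $(0,T)$.

(II) With the obvious notation,
$$
P(\lambda,\wh h_1)(Z_1-Z_2)=\wh G_1-\wh G_2-(\wh h_1-\wh h_2)NZ_2 .
$$
By (\ref{eqTr}), (\ref{eqKey}) and (\ref{eqY}), we have $[NZ_2]_\lambda\le C|\lambda|^{1/4}\|\wh G_2\|_Y\le C|\lambda|^{1/4}\|G_2\|_\sigma$. So (\ref{eqKey}) and (\ref{eqInt}) yield
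$$
\|Z_1-Z_2\|_{H^1(\Omega)}\le C\sigma^{-1/4}\left(\|\wh G_1-\wh G_2\|_Y+\|G_2\|_\sigma|\wh h_1-\wh h_2|\right),
$$
and we apply (F2).

(III) If $K\in H^{1/4}(0,T;L^2(\Gamma))$, then $[\wh G]_\lambda$ is square integrable on the line $\re\lambda=\sigma+1$, by (F2) and (F3). By the first inequality in (\ref{eqKey}), so is $|Z|_\lambda$, whence $D_tw\in H^{1,2}(Q_T)$. Conversely, let $z=D_tw\in H^{1,2}(Q_T)$. Differentiating the boundary condition, we find $K=Bz+h*Bz+z$. This belongs to $H^{1/4}(0,T;L^2(\Gamma))$ by (F1) and Lemma \ref{leQ} (I).
\end{proof}

\section{Solution of Problem \ref{P2}}\label{se4}

From now on, the assumptions of Theorem \ref{thMain} hold. For pairs of scalar functions we write $\|(h,r)\|_\sigma:=\|h\|_\sigma+\|r\|_\sigma$.

\begin{lemma}\label{leLip}
Let $\sigma\ge1$.

(I) For all $h_j,r_j\in L^2(0,T)$,
$$
\|G(h_1,r_1)-G(h_2,r_2)\|_\sigma\le C\|(h_1-h_2,r_1-r_2)\|_\sigma .
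$$

(II) If $m_1,m_2\in H^1(0,T)$ and $m_1(0)=m_2(0)$, then
$$
\|\mW(m_1)-\mW(m_2)\|_\sigma\le L\|m_1'-m_2'\|_\sigma .
$$
\end{lemma}

\begin{proof}
(I) The terms of (\ref{eqG}) containing $h$ are linear in $h$, and are estimated by (\ref{eqY}). Next, put $r:=r_1-r_2$. Then $\mF(r_1)-\mF(r_2)=\psi u_A$, where $\psi:=(\epsilon^{-1}e^{-t/\epsilon})*r$. The Cauchy-Schwarz inequality gives $\sup_{[0,T]}e^{-\sigma t}|\psi(t)|\le C\|r\|_\sigma$, and then $\epsilon\psi'=r-\psi$ gives $\|\psi'\|_\sigma\le C\|r\|_\sigma$. Since $u_A$ is bounded and $D_tu_A$ is square integrable, both with values in $H^{1/2}(\Gamma)$, we obtain
$$
\|\psi'u_A+\psi D_tu_A\|_{\sigma,H^{1/2}(\Gamma)}\le C\|r\|_\sigma .
$$

(II) By (C2) and (C3),
$$
|\mW(m_1)(t)-\mW(m_2)(t)|\le L\max_{[0,t]}|m_1-m_2|\le L\,(1*|m_1'-m_2'|)(t).
$$
Now apply Young's inequality, noting that $\|e^{-\sigma t}\|_{L^1(\R^+)}\le1$.
\end{proof}

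\begin{theorem}\label{thFix}
Problem \ref{P2} has exactly one solution $(w,h,r)$.
\end{theorem}

\begin{proof}
For $\sigma\ge\sigma_1$, consider the complete metric space
$$
\mB_\sigma:=\{(h,r)\in L^2(0,T)\times L^2(0,T):\ \|(h,r)\|_\sigma\le\rho\}.
$$
Given $(h,r)\in\mB_\sigma$, let $w:=\mS(h,G(h,r))$, $u:=U+w$ and $v:=D_tu=\zeta+D_tw$. The functionals $\ell$ and $\mM$ are bounded on $H^1(\Omega)$, and $v\in L^2(0,T;H^1(\Omega))$. In particular,
$$
\mM(u)=\mM(u_0)+1*\mM(v)\in H^1(0,T)\subset C([0,T])\cap BV([0,T]).
$$
So we may define
$$
\Theta(h,r):=\big(h^*-\ell(v)-h*\ell(v),\ \mW(\mM(u))\big).
$$
By the uniqueness in Proposition \ref{prLin} (I), the fixed points of $\Theta$ correspond exactly to the solutions of Problem \ref{P2} with $(h,r)\in\mB_\sigma$.

Put $\kappa(\sigma):=\sigma^{-1/4}+\|\zeta\|_{\sigma,H^1(\Omega)}$, which tends to $0$ as $\sigma\to\infty$. Let $(h_j,r_j)\in\mB_\sigma$, $j=1,2$, and $d:=\|(h_1-h_2,r_1-r_2)\|_\sigma$. By Lemma \ref{leLip} (I), $\|G(h,r)\|_\sigma\le\|G(0,0)\|_\sigma+C\rho\le C$ on $\mB_\sigma$. Therefore Proposition \ref{prLin} (I)-(II) and Lemma \ref{leLip} (I) give
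$$
\|v\|_{\sigma,H^1(\Omega)}\le C\kappa(\sigma), \qquad \|v_1-v_2\|_{\sigma,H^1(\Omega)}\le C\kappa(\sigma)\,d .
$$
Let $r^*$ be the image under $\mW$ of the constant function $\mM(u_0)$. From (\ref{eqY}) and Lemma \ref{leLip} (II) we deduce
$$
\|\Theta(h,r)\|_\sigma\le\|(h^*,r^*)\|_\sigma+C\|v\|_{\sigma,H^1(\Omega)}\le\|(h^*,r^*)\|_\sigma+C\kappa(\sigma),
$$
and
\begin{align*}
\|\Theta(h_1,r_1)-\Theta(h_2,r_2)\|_\sigma
&\le C\|v_1-v_2\|_{\sigma,H^1(\Omega)}+C\|h_1-h_2\|_\sigma\|v_2\|_{\sigma,H^1(\Omega)} \\
&\le C\kappa(\sigma)\,d .
\end{align*}
As $\|(h^*,r^*)\|_\sigma\to0$, the map $\Theta$ is a contraction of $\mB_\sigma$ into itself for all large $\sigma$. This proves existence. Given two solutions, their pairs $(h,r)$ both lie in $\mB_\sigma$ for all large $\sigma$. Hence these pairs coincide, and so do the corresponding functions $w$.
\end{proof}

\section{Regularity and proof of the main result}\label{se5}

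\begin{proof}[Proof of Theorem \ref{thMain}]
(I) Existence and uniqueness follow from Proposition \ref{prEq} and Theorem \ref{thFix}. We keep the notation $w$, $r$, $v$, $K$ of Problem \ref{P2}, and take $\sigma\ge\sigma_1$ with $\|h\|_\sigma\le\rho$. By Proposition \ref{prLin} (I), $v=\zeta+D_tw\in H^{3/4,3/2}(Q_T)$. Hence $\ell(v)\in H^{1/4}(0,T)$, and Lemma \ref{leQ} (I) shows that
$$
h^*-h=\ell(v)+h*\ell(v)\in H^{1/4}(0,T).
$$

(II) Since $u_0\in H^2(\Omega)$ and $\zeta\in H^{1,2}(Q_T)$, (\ref{eqReg}) is equivalent to $D_tw\in H^{1,2}(Q_T)$. By Proposition \ref{prLin} (III), this means that $K$ belongs to $H:=H^{1/4}(0,T;L^2(\Gamma))$. From (\ref{eqF}) and (\ref{eqG}),
$$
K+h^*Bu_0=\phi'u_A+\phi D_tu_A+D_t(u_B-q)-(\zeta+B\zeta+h*B\zeta)+(h^*-h)Bu_0 .
$$
We check that the five terms on the right belong to $H$.

By (C1) and (H8), $r+u_C$ is continuous and of bounded variation. So $\phi\in C^1([0,T])$, and $\phi'=\epsilon^{-1}(r+u_C-\phi)\in BV([0,T])$. As $u_A\in H^1(0,T;L^2(\Gamma))$, the product $\phi'u_A$ belongs to $BV([0,T];L^2(\Gamma))$, hence to $H$ by Lemma \ref{leQ} (II). The second term belongs to $H$ by (H8) and (F3), the third by (H5) and (H8), the fourth by (F1) and Lemma \ref{leQ} (I), and the fifth by part (I).

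Consequently, $K\in H$ if and only if $h^*Bu_0\in H$. This holds trivially if $Bu_0=0$. Otherwise, taking the scalar product with $Bu_0$ in $L^2(\Gamma)$, we see that it holds if and only if $h^*\in H^{1/4}(0,T)$. This is (H10).
\end{proof}

\end{document}
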